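\documentclass[prl,aps,onecolumn,10pt,amssymb]{revtex4}

\usepackage{amsmath}
\newcommand{\nw}[1]{\|#1\|_{\mathrm w}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title{Eigenstate thermalization and phonon damping on integer partition manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a weak form of the eigenstate thermalization hypothesis for the cubic phonon Hamiltonian of Mazets and Mauser, which acts on the partitions of an integer $n$ and shows level repulsion numerically. In all but a superpolynomially small fraction of the eigenstates, every mode above a power of $\ln n$ has the Bose-Einstein population, and the phonon correlations are Gaussian with an explicit damping function. The integrability-breaking term has a fixed strength and contains no randomness. At zero temperature we derive the limiting decay law, which departs from the self-consistent field-theoretical result at fourth order in time.
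\end{abstract}
\maketitle

Why a single stationary state of a many-body system should look thermal is a question that goes back to von Neumann \cite{Neumann}. The eigenstate thermalization hypothesis (ETH) \cite{Deutsch,Srednicki} has extensive numerical support, but proofs are scarce. Its weak form, which allows a vanishing fraction of exceptional eigenstates, is known for local observables of translation-invariant lattice systems \cite{Biroli,Mori}. There the observable can be replaced by its spatial average, whose thermal variance vanishes. This argument says nothing about the population of one phonon mode, which is already translation invariant and whose fluctuations are at least as large as its mean. Further results are available for free particles \cite{Esposito} and for perturbations so small that the eigenstates remain close to the free ones \cite{Shiraishi}.

Mazets and Mauser \cite{MM} proposed a model of interacting phonons in one dimension in which this question can be studied numerically. Its Hilbert space, the integer partition manifold (IPM), is spanned by the partitions of $n$. For $n\le30$ they found level repulsion and nearly thermal mode populations. They also compared the decay of one phonon with a self-consistent field theory \cite{Andreev,Samokhin}, and left the decay at finite temperature open. A closely related Hamiltonian is integrable, and Burin \cite{Burin} obtained its one-phonon survival probability. It is equivalent to free fermions \cite{Rozhkov}, whose density correlations are known at all temperatures \cite{ISG,ABG}.

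In this Letter we treat the Hamiltonian of Ref.~\cite{MM} itself. We prove the weak ETH for individual modes, determine the damping of a phonon in almost every eigenstate, and find the zero-temperature decay law as $n\to\infty$. The main step is a bound on the integrability-breaking term that remains effective long after a direct estimate of its size has become useless.

Let $b_k$, $k=1,2,\dots$, be the phonon annihilation operators and $N_k=b_k^\dag b_k$. We set $\hbar$ and the coupling constant to one. We drop the harmonic energy, which is proportional to the conserved quantity $L=\sum_kkN_k$. The IPM $\cH_n$ is the eigenspace $L=n$, and its dimension $D_n$ is the number of partitions of $n$. The Hamiltonian of Ref.~\cite{MM} is
\begin{equation}
H=\sum_{k}\sum_{q=1}^{\lfloor k/2\rfloor}\sqrt{kq(k-q)}\,\big(b_{k-q}^\dag b_q^\dag b_k+\mathrm{H.c.}\big).
\label{H}
\end{equation}
In terms of $a_k=\sqrt k\,b_k$ and $a_{-k}=a_k^\dag$ it reads $H=K+V$, where
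\begin{equation}
K=\frac12\sum_{q,q'\ge1}\big(a_{-q}a_{-q'}a_{q+q'}+\mathrm{H.c.}\big),\qquad
V=\frac12\sum_{q\ge1}g_q\big(a_{-q}^2a_{2q}+a_{-2q}a_q^2\big)
\label{KV}
\end{equation}
and $g_q=1$. All our results hold for any bounded real sequence $g_q$. The operator $K$ is the integrable Hamiltonian of Ref.~\cite{Burin}. The term $V$ is present because Eq.~(\ref{H}) gives full weight, rather than one half, to the decay into two identical phonons. Its nonzero matrix elements are at least of order one, while the mean level spacing is exponentially small in $\sqrt n$. We therefore make no attempt to expand the eigenstates in $V$.

Let $\Lambda=\ln n$, and define the temperature, the Bose-Einstein populations and the damping function by
\begin{equation}
T=\frac1\beta=\frac{\sqrt{6n}}{\pi},\qquad
\nu_k=\frac1{e^{\beta k}-1},\qquad
\Phi_k(t)=\frac{\sin(k^2t/2)}{k^2t/2}\,\frac{\pi kTt}{\sinh(\pi kTt)} .
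\label{Phi}
\end{equation}
For $k>0$ put $B_k=b_k/\sqrt{1+\nu_k}$ and $B_{-k}=B_k^\dag$. With $X(t)=e^{iHt}Xe^{-iHt}$, consider the product
\begin{equation}
A=B_{k_1}(t_1)\cdots B_{k_r}(t_r).
\label{A}
\end{equation}
Its Gaussian thermal value $G$ is the sum over all pairings of the $r$ factors of the product of the pair values. A pair $i<l$ has the value zero unless $k_i+k_l=0$. In that case its value is $\Phi_{k_i}(t_i-t_l)$ if $k_i>0$, and $e^{-\beta|k_i|}\Phi_{k_i}(t_i-t_l)$ if $k_i<0$. Throughout, $x\lesssim y$ means $x\le\Lambda^Cy$ for large $n$. The constants $C$ depend only on $r$ and $\sup_q|g_q|$.

\medskip\noindent\textbf{Theorem 1.} \emph{Fix $r$ and let $n$ be large. Suppose that $\Lambda^4\le\kappa\le|k_i|\le T\Lambda^2$ and $|t_i|\le\tau\le1/(T\Lambda^4)$ for all $i$, and let $\theta\ge\theta_0=1/(T\sqrt\kappa)$. In any orthonormal basis of $\cH_n$, all but a fraction $e^{-\Lambda^2}$ of the vectors $\phi$ satisfy}
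\begin{equation}
\bigg|\frac1\theta\int_0^\theta ds\,\langle\phi|A(s)|\phi\rangle-G\bigg|\lesssim\kappa^{-1/4}+\sqrt{T\tau}.
\label{main}
\end{equation}
\emph{In particular, in any eigenbasis of $H$ this bound holds for $|\langle\phi|A|\phi\rangle-G|$.}\medskip

As we show after the proof, it follows that all but a fraction $e^{-\Lambda^2/2}$ of the eigenstates obey
\begin{equation}
\big|\langle\phi|N_k|\phi\rangle-\nu_k\big|\lesssim k^{-1/4}(1+\nu_k)
\quad\text{simultaneously for all }\Lambda^4\le k\le n .
\label{BE}
\end{equation}
The factor multiplying $1+\nu_k$ tends to zero once $k$ exceeds a fixed power of $\ln n$. For comparison, the thermal modes have $k\sim\sqrt n$.

We begin the proof by recalling the boson-fermion correspondence \cite{Kac,Goulden,Rozhkov}. Take fermions $\psi_j$, $j\in\mathbb Z+\frac12$, whose vacuum has the sites $j<0$ filled. The phonon Fock space is unitarily equivalent to their sector of zero charge, with
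\begin{equation}
a_q=\sum_j\psi_{j-q}^\dag\psi_j,\qquad
L=\sum_jj\,\delta n_j,\qquad
K=\sum_j\frac{j^2}2\,\delta n_j .
\label{ferm}
\end{equation}
Here $\delta n_j$ is $\psi_j^\dag\psi_j$ minus its vacuum value. The space $\cH_n$ has a basis labelled by the partitions $\lambda$ of $n$, in which the sites $\lambda_i-i+\frac12$ are filled. Under the evolution generated by $K$, the $j$th term of $a_q$ acquires the phase $e^{-itq(j-q/2)}$.

Let $M$ be a positive integer. Define $\tilde a_q$ by keeping those terms of $a_q$ whose two sites lie in the window $|j|<M$, and define $\tilde V$ by substituting $\tilde a_q$ into $V$. We write $\tilde a_k(t)$ for the evolution under $K+\tilde V$ and $\tilde a_k^0(t)$ for that under $K$. Both stay in the finite-dimensional algebra of the window.

Call $\lambda$ \emph{regular} if its first row and first column have length at most $M/5$. Its particles and holes then have $|j|<M/5$. For $q>0$, the operators $a_q$ and $\tilde a_q$ do not enlarge this range, and they annihilate the state if $q\ge2M/5$. The operator $a_{-q}$ enlarges the range by at most $q$. Hence
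\begin{equation}
\tilde V=V\quad\text{and}\quad\tilde a_k=a_k\ \ (|k|\le M/5)\quad\text{on regular states.}
\label{reg}
\end{equation}

Let $\rho=e^{-\beta L}/Z$ be the Gibbs state on the whole fermion Fock space. We denote its averages by $\langle\cdot\rangle$ and its occupations by $f_j=1/(e^{\beta j}+1)$. For an integer $p\ge1$ let $\|X\|_{2p}$ be the Schatten $2p$-norm of $X\rho^{1/2p}$. It is invariant under conjugation of $X$ by unitaries that conserve $L$. If $X$ changes $L$ by a definite amount, as do all operators to which we apply it, then $\|X\|_{2p}^{2p}=\langle(X^\dag X)^p\rangle$. In the next statement $\beta$ is a free parameter, and $\beta=\infty$ corresponds to the vacuum.

\medskip\noindent\textbf{Lemma.} \emph{Uniformly in $0<\beta\le\infty$, $M\le5n$, $k\ne0$, $p\le\Lambda^3$ and real $t$,}
\begin{equation}
\|\tilde a_k(t)-\tilde a^0_k(t)\|_{2p}\lesssim\sqrt M\,\sqrt{M|t|}.
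\label{lemma}
\end{equation}

The first factor is the size of $\tilde a_k$. The second has the scaling of the golden rule, whereas a direct norm estimate would give $M^{3/2}|t|$. To prove the Lemma we expand operators in Wick monomials, as is customary in kinetic theory \cite{LS,MNST}. We then control the Dyson series by a smoothing estimate in the sense of Kato \cite{Kato}.

Let $\psi_\alpha$ run through the $4M$ operators $\psi_j^\dag,\psi_j$ of the window. Put $\psi_{\bar\alpha}=\psi_\alpha^\dag$ and $w_\alpha=\langle\psi_\alpha\psi_{\bar\alpha}\rangle\in[0,1]$. The monomials $:\!\psi_{\alpha_1}\cdots\psi_{\alpha_d}\!:$ with $\alpha_1<\dots<\alpha_d$, Wick ordered with respect to $\rho$, form a basis of the window algebra. We declare this basis orthonormal and denote the resulting norm by $\nw{\cdot}$. Then $|\langle X\rangle|\le\nw X=\nw{X^\dag}$ and $\nw{\tilde a_k}\le\sqrt{2M}$.

The algebra is now an auxiliary Fock space, with operators $c_\alpha^\dag$ and $c_\alpha$ that insert and remove a factor $\psi_\alpha$. By Wick's theorem, left multiplication by a Wick monomial is the normally ordered product of the factors $c_{\alpha_i}^\dag+w_{\alpha_i}c_{\bar\alpha_i}$. For a monomial of even degree, right multiplication is the normally ordered product of the factors $c_{\alpha_i}^\dag-w_{\bar\alpha_i}c_{\bar\alpha_i}$.

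Expanding these products gives operators of the form $\sum_{x,y}h(x,y)c_x^\dag c_y$. Here $x$ and $y$ are tuples of indices, which we call the output and the input, and $c_y$ is the corresponding product of annihilators. Such an operator factorizes as
\begin{equation}
\mathcal C_{|x|}^\dag\,(h\otimes1)\,\mathcal C_{|y|},\qquad \mathcal C_mX=(c_yX)_{|y|=m},
\label{factor}
\end{equation}
and $\mathcal C_m$ has norm at most $d^{m/2}$ on polynomials of degree at most $d$.

As a first application, let $X$ and $Y$ have degrees at most $d$ and $d'$. Left multiplication by the part of $X$ of degree $e$ consists of $2^e$ terms (\ref{factor}), each with a kernel of Hilbert-Schmidt norm at most $\nw X$. Thus $\nw{XY}\le(4\sqrt{d+d'})^d\nw X\nw Y$. Applying this to $(X^\dag X)^p$ gives
\begin{equation}
\|X\|_{2p}\le(32pd)^{d/2}\nw X .
\label{hyper}
\end{equation}
All degrees below are $O(\Lambda)$. For kernels with at most six indices, the factors $\mathcal C_m$ are therefore absorbed in the sign $\lesssim$, and it suffices to estimate $h$.

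Consider now $\cL(s)=i[e^{-isK}\tilde Ve^{isK},\,\cdot\,]$, which raises the degree by at most four, as we shall see. The operator $\tilde V$ is a sum of products of three bilinears $\psi^\dag_{j_i-q_i}\psi_{j_i}$, with $(q_1,q_2,q_3)$ a permutation of $\pm(q,q,-2q)$. Each of the four parameters $q,j_1,j_2,j_3$ takes at most $2M$ values. Since $q_i\ne0$ and $q_i+q_l\ne0$, a bilinear cannot be contracted with itself, and two bilinears cannot be contracted twice. Apart from a constant, Wick ordering therefore produces three parts:
\begin{itemize}
\item the Wick-ordered sextic products;
\item quartic monomials with bounded coefficients, since the bilinear that is left untouched determines $q$;
\item monomials $:\!\psi_j^\dag\psi_j\!:$ with coefficients $O(M)$.
\end{itemize}
Every one of these monomials conserves $L$.

In the commutator with a monomial, the term in which the subset $S$ of its factors forms the input has the coefficient
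\begin{equation}
\pm\Big[\prod_{i\in S}w_{\alpha_i}-(-1)^{|S|}\prod_{i\in S}w_{\bar\alpha_i}\Big],
\label{bracket}
\end{equation}
with a sign that depends only on $S$. This vanishes if $S$ is empty. It also vanishes if $S$ contains all the factors, because $f_j=e^{-\beta j}(1-f_j)$ and the monomial conserves $L$. (Identities at $\beta=\infty$ are understood as limits.) We treat each of the remaining finitely many choices of monomial type and $S$ as a separate kernel.

By the Schur test, the norm of a kernel with bounded entries is at most a constant times the geometric mean of the largest numbers of nonzero entries in a row and in a column. The four indices of a quartic monomial obey one linear relation, so all quartic kernels have norm $O(M)$. So does the quadratic kernel, which is diagonal.

For a sextic kernel, let $m_{\rm o}$ and $m_{\rm i}$ be the numbers of bilinears that lie wholly in the output and wholly in the input. Fixing the input leaves $m_{\rm o}$ of the $j_i$ free, and it leaves $q$ free only if $m_{\rm i}=0$. The same holds with input and output exchanged. The norm is therefore $O(M^\gamma)$ with
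\[
2\gamma=m_{\rm o}+m_{\rm i}+\delta_{m_{\rm o},0}+\delta_{m_{\rm i},0}.
\]
The cases $m_{\rm o}=3$ and $m_{\rm i}=3$ have cancelled. We collect the terms with $m_{\rm o}=2$ in $\cL_+$, those with $m_{\rm i}=2$ in $\cL_-$, and all others in $\cL_0$. Then
\begin{equation}
\cL=\cL_++\cL_-+\cL_0,\qquad\|\cL_0(s)\|\lesssim M,\qquad\|\cL_\pm(s)\|\lesssim M^{3/2}.
\label{split}
\end{equation}

The two large terms oscillate. We claim that on any time interval $I$ of length at most $1/M$,
\begin{equation}
\Big\|\int_Ids\,\cL_+(s)Y(s)\Big\|_{\rm w}\lesssim\sqrt M\,\|Y\|_{L^2(I)},\qquad
\|\cL_-(\cdot)X\|_{L^2(I)}\lesssim\sqrt M\,\nw X ,
\label{smooth}
\end{equation}
where $X$ is independent of time and the $L^2$ norms are built on $\nw{\cdot}$. By duality, the second bound is the first one with $\cL_+$ replaced by $\cL_-^\dag$. We can thus treat both bounds together. In each kernel of $\cL_+$ or $\cL_-^\dag$ two bilinears lie wholly in the output, and we label them 1 and 2. The time dependence is a product of phases $e^{\pm isq_i(j_i-q_i/2)}$. We use Parseval's identity
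\begin{equation}
\sum_{j\in\mathbb Z+1/2}\Big\|\int_Ids\,e^{\pm isqj}F(s)\Big\|^2=\frac{2\pi}{|q|}\int_Ids\,\|F(s)\|^2,\qquad |q|\,|I|\le2\pi,
\label{pars}
\end{equation}
which holds for $F$ with values in any Hilbert space. It applies here because $|q_i|<2M$. By Eq.~(\ref{factor}) we may regard $Y(s)$ as a vector-valued function of the input indices. There are two cases.

Suppose first that the third bilinear has one index in the input and one in the output. The output then determines all four parameters, and the amplitude is bounded. Apply Eq.~(\ref{pars}) to the sum over $j_1$. The sum over $j_2$ gives a factor $2M$, and at fixed $q$ the sum over $j_3$ gives at most $\|Y(s)\|^2$. The squared norm of the integral is at most $CM\sum_{q\le M}q^{-1}\|Y\|_{L^2}^2\lesssim M\|Y\|_{L^2}^2$.

Suppose next that the third bilinear lies wholly in the input. Here we need the cancellation in Eq.~(\ref{bracket}). The set $S$ consists of bilinear 3 for $\cL_+$, and of bilinears 1 and 2 for $\cL_-^\dag$. In both cases the ratio of the two products in Eq.~(\ref{bracket}) is $e^{\pm\beta q_3}$. Taking out the larger product, we find that up to a bounded function of $q$ the amplitude is
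\[
\big(1-e^{-\beta|q_3|}\big)\,u_1(j_1)u_2(j_2)u_3(j_3),\qquad0\le u_i\le1 .
\]
Each $u_i$ is supported on at most $2M$ sites. For a bilinear in $S$, it equals $f_{j-q_i}(1-f_j)$ or $f_j(1-f_{j-q_i})$ on its support. The identity
\begin{equation}
f_{j-q}(1-f_j)=\frac{f_{j-q}-f_j}{1-e^{-\beta q}}
\label{fid}
\end{equation}
then gives $\sum_ju_i(j)^2\le|q_i|/(1-e^{-\beta|q_i|})$. Exactly one of the bilinears 2 and 3 belongs to $S$, and any two of the $|q_i|$ differ by a factor of at most two. Consequently
\[
\big(1-e^{-\beta|q_3|}\big)^2\,\|u_2\|_{\ell^2}^2\|u_3\|_{\ell^2}^2\le8M|q_1| .
\]
Let $Y_q$ be the restriction of $Y$ to the input pairs $(j_3-q_3,j_3)$. These sets of pairs are disjoint for different $q$. Apply Eq.~(\ref{pars}) to the sum over $j_1$ and the Cauchy-Schwarz inequality to the sum over $j_3$. The squared norm of the integral is at most
\[
C\sum_q\frac{2\pi}{|q_1|}\,8M|q_1|\,\|Y_q\|_{L^2}^2\le C'M\|Y\|_{L^2}^2 .
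\]
This proves Eq.~(\ref{smooth}).

We can now estimate the Dyson series. Let $0<t\le1/M$; negative times are treated in the same way. The operator $X(s)=e^{-isK}\tilde a_k(s)e^{isK}$ solves $\dot X=\cL X$. Its Dyson terms are $X_0=\tilde a_k$ and $X_{l+1}(s)=\int_0^sds'\,\cL(s')X_l(s')$, and $X_l$ has degree at most $2+4l$. For functions on $[0,t]$ define
\[
\|Y\|_*=\sup_s\nw{Y(s)}+M^{-1/2}\|\cL_-Y\|_{L^2}.
\]
By Eq.~(\ref{smooth}), $\|X_0\|_*\lesssim\sqrt M$. The same equation and Minkowski's inequality give $\|\int_0^sF\|_*\lesssim\|F\|_{L^1}$. Since
\[
\|\cL_0Y\|_{L^1}\lesssim Mt\,\|Y\|_*,\qquad\|\cL_-Y\|_{L^1}\le\sqrt{Mt}\,\|Y\|_*,
\]
the terms $\cL_0$ and $\cL_-$ each contribute a factor $\lesssim\sqrt{Mt}$ per order.

For $\cL_+$, the supremum in $\|\cdot\|_*$ is controlled directly by Eq.~(\ref{smooth}). For the other part of the norm we need
\begin{equation}
\Big\|\cL_-(s)\int_0^sds'\,\cL_+(s')Y(s')\Big\|_{L^2}\lesssim M\|Y\|_{L^2}.
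\label{ret}
\end{equation}
To obtain it we use a dyadic decomposition, as in Ref.~\cite{CK}. Bisect $[0,t]$ repeatedly, for $\lceil\log_2M\rceil$ generations. The region $s'<s$ splits into squares $I'\times I$, where $I'$ and $I$ are the left and right halves of a dyadic interval, and triangles of side at most $t/M$. By the two bounds (\ref{smooth}), one square contributes $\lesssim M\|Y\|_{L^2(I')}$ in $L^2(I)$. Within a generation the intervals are disjoint, so each generation contributes $\lesssim M\|Y\|_{L^2}$. By Eq.~(\ref{split}), the triangles together contribute $\lesssim M^3(t/M)\|Y\|_{L^2}\le M\|Y\|_{L^2}$. This proves Eq.~(\ref{ret}). As $\|Y\|_{L^2}\le\sqrt t\,\|Y\|_*$, we conclude that
\begin{equation}
\|X_{l+1}\|_*\lesssim\sqrt{Mt}\,\|X_l\|_*,
\label{step}
\end{equation}
uniformly for $l\le m=\lceil\Lambda\rceil+1$.

Put $\delta=\Lambda^C\sqrt{Mt}$ with $C$ sufficiently large, and suppose that $\delta\le1/e$. Equations (\ref{hyper}) and (\ref{step}) give $\|X_l\|_{2p}\le\delta^l\sqrt M$ for $1\le l\le m$. The remainder $R=X-\sum_{l\le m}X_l$ solves $\dot R=\cL R+\cL X_m$ with $R(0)=0$. The flow generated by $\cL$ is conjugation by unitaries that conserve $L$. Hence, by Eqs.~(\ref{hyper}) and (\ref{split}),
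\[
\|R(t)\|_{2p}\le\int_0^tds\,\|\cL(s)X_m(s)\|_{2p}\lesssim tM^{3/2}\delta^m\sqrt M\lesssim\delta\sqrt M .
\]
In the last step we used $t\le1/M$, $\delta^{m-1}\le1/n$ and $M\le5n$. Summing the terms gives Eq.~(\ref{lemma}). If instead $\delta>1/e$, which includes all $t>1/M$, then Eq.~(\ref{lemma}) holds because each of the two operators has norm $\|\tilde a_k\|_{2p}\lesssim\sqrt M$. The Lemma is proved.

We turn to Theorem 1. Following the standard approach to quantum ergodicity \cite{Zelditch,CdV}, we bound a time average. The averaging time must be long enough for the free motion to dephase and short enough for the Lemma to apply. Take $\beta$ from Eq.~(\ref{Phi}), $M=5\lceil T\Lambda^4\rceil\lesssim T$ and $p=\lceil\Lambda^2\rceil$. Assume for now that $\theta\le2\theta_0$. We may also assume that $\sum_ik_i=0$, since otherwise both terms in Eq.~(\ref{main}) vanish. Note that $B_k=a_k/\sigma_k$, where $\sigma_k^2=|k|/(1-e^{-\beta|k|})\ge T$.

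Let $\tilde A(s)$ and $\tilde A^0(s)$ be the product (\ref{A}) at the times $t_i+s$, formed from $\tilde a_k(t)$ and from $\tilde a_k^0(t)$ respectively. If $X_i$ changes $L$ by $-k_i$, then moving powers of $\rho$ through the product and using H\"older's inequality gives
\[
\|X_1\cdots X_r\|_{2p}\le e^{\beta\sum_i|k_i|/2p}\prod_i\|X_i\|_{2rp}.
\]
The prefactor is at most $e^{r/2}$. We replace the factors of $\tilde A(s)$ one at a time and apply the Lemma. For $0\le s\le\theta$ this yields
\begin{equation}
\|\tilde A(s)-\tilde A^0(s)\|_{2p}\lesssim\sqrt{T(\tau+\theta)}\lesssim\sqrt{T\tau}+\kappa^{-1/4}.
\label{int}
\end{equation}

Next expand $\tilde A^0(s)$ by Wick's theorem. The contractions join the $r$ bilinears into closed loops and open chains. A loop of $l\ge2$ bilinears is a number of modulus at most $2MT^{-l/2}$. A chain of $l\ge1$ bilinears is a single bilinear whose coefficients have $\ell^2$ norm at most $\sqrt{2M}\,T^{-l/2}$. Hence every term containing a loop with $l\ge3$ or a chain with $l\ge2$ has $\nw{\cdot}\lesssim T^{-1/2}\lesssim\kappa^{-1/4}$.

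The remaining terms consist of loops of length two, which do not depend on $s$, multiplied by the Wick product of the untouched bilinears. Suppose that there are $l\ge1$ untouched bilinears. Average over $s\in[0,\theta]$ and apply Eq.~(\ref{pars}) to the site index of one of them. This is allowed because $|k_i|\theta\le2$. The squared norm of the average is
\[
\lesssim\frac{M^{l-1}}{T^l}\,\frac1{\kappa\theta}\lesssim\frac1{\kappa T\theta}\le\kappa^{-1/2}.
\]

Only the complete pairings are left. Let $f(x)=1/(e^{\beta x}+1)$. The function $f(x-k/2)-f(x+k/2)$ is the integral of $-f'$ over an interval of length $k$, and the Fourier transform of $-f'$ is $\pi Tu/\sinh(\pi Tu)$. Equation (\ref{fid}) and Poisson summation therefore give, for either sign of $k$,
\begin{equation}
\langle\tilde a_k^0(t)\tilde a_{-k}\rangle=\sum_je^{-itk(j-k/2)}f_{j-k}(1-f_j)=\frac{k}{1-e^{-\beta k}}\,\Phi_k(t)+O(e^{-\Lambda^3}).
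\label{two}
\end{equation}
The error contains the sites outside the window and the nonzero Poisson modes. The latter are exponentially small in $T$, because $|kt|\le1$ for $|t|\le2\tau$. The complete pairings thus reproduce $G$ with a negligible error. Write $\varepsilon=\kappa^{-1/4}+\sqrt{T\tau}$. From Eqs.~(\ref{hyper}) and (\ref{int}) we obtain
\begin{equation}
\|\tilde Y\|_{2p}\lesssim\varepsilon,\qquad\tilde Y=\frac1\theta\int_0^\theta ds\,\tilde A(s)-G .
\label{gibbs}
\end{equation}

It remains to pass to a single IPM and to remove the window. For an operator on $\cH_n$ define $\|Y\|_{(n)}=[D_n^{-1}\mathrm{Tr}\,(Y^\dag Y)^p]^{1/2p}$. By convexity,
\[
\ln Z=2\sum_{j>0}\ln(1+e^{-\beta j})\le2\int_0^\infty dx\,\ln(1+e^{-\beta x})=\frac{\pi^2}{6\beta}.
\]
The Hardy-Ramanujan formula $D_n\sim e^{\pi\sqrt{2n/3}}/(4\sqrt3\,n)$ \cite{HR} then shows that $\cH_n$ has Gibbs weight $D_ne^{-\beta n}/Z\ge1/(Cn)$. Since $\tilde Y$ conserves $L$ and the charge,
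\[
\|\tilde Y\|_{(n)}\le(Cn)^{1/2p}\|\tilde Y\|_{2p}\lesssim\varepsilon .
\]
The weight of any other IPM is at most one, so also
\begin{equation}
D_{n'}\le Cn\,D_ne^{-\beta(n-n')}\quad\text{for all }n'.
\label{Dn}
\end{equation}

Let $Y$ be defined like $\tilde Y$, but with the true operators and the true evolution. By telescoping and Duhamel's formula, $Y-\tilde Y$ on $\cH_n$ is a sum of $O(r)$ time integrals of products. Each product contains a factor $V-\tilde V$ or $a_k-\tilde a_k$ acting on some $\cH_{n'}$ with $n'\le n+rT\Lambda^2$, and all its factors have operator norms bounded by a power of $n$. By Eq.~(\ref{reg}), the rank of the distinguished factor is at most the number of irregular partitions of $n'$. Removing the first row or column and using Eq.~(\ref{Dn}), we bound this number by
\[
2\sum_{l>M/5}D_{n'-l}\le D_ne^{-\Lambda^4/2}.
\]
It follows that $\|Y-\tilde Y\|_{(n)}\le n^Ce^{-\Lambda^4/(4p)}$, which is smaller than any power of $1/n$. Thus $\|Y\|_{(n)}\lesssim\varepsilon$.

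For $\theta>2\theta_0$, divide $[0,\theta]$ into intervals with lengths between $\theta_0$ and $2\theta_0$. The norm $\|\cdot\|_{(n)}$ is invariant under the evolution, so the same bound holds. In any orthonormal basis, $\sum_\phi|\langle\phi|Y|\phi\rangle|^{2p}\le\mathrm{Tr}\,(Y^\dag Y)^p$. The fraction of vectors with $|\langle\phi|Y|\phi\rangle|>e\|Y\|_{(n)}$ is therefore at most $e^{-2p}$. This proves Theorem 1.

We now draw its consequences. Equation (\ref{BE}) for $k\le T\Lambda^2$ follows from the choice $A=B_{-k}B_k$ and a union bound over $k$. For $k>T\Lambda^2$ we have $\nu_k\le1/n$, and by Eq.~(\ref{Dn}) the mean of $N_k$ over $\cH_n$ is
\[
\frac1{D_n}\sum_{l\ge1}D_{n-lk}\le Cn^2e^{-\Lambda^2}.
\]
By Markov's inequality, all these populations are at most $1/n$ outside a fraction $Cn^4e^{-\Lambda^2}$ of the eigenstates. This completes the proof of Eq.~(\ref{BE}). The same argument applies to the basis of phonon number states. For almost all such initial states, the populations averaged over any given time $\theta\ge1/(T\Lambda^2)$ obey Eq.~(\ref{BE}).

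The higher moments determine the entire state of a few modes. Take a fixed number of distinct modes with $k_i/T\to x_i\in(0,\infty)$. Outside a vanishing fraction of the eigenstates, all their moments converge to the thermal ones. Bounded mean populations make the reduced density matrices precompact in trace norm, and bounded higher moments ensure that every limit point has the thermal moments. These fix the limit, because its Husimi function then has the moments of a Gaussian distribution. The reduced state therefore converges in trace norm to the product of Gibbs states.

Theorem 1 also describes the off-diagonal matrix elements. Put $\varepsilon=k^{-1/4}+\sqrt{T|t|}$ and let $k$ and $t$ lie in its range. The cases $r=2$ and $r=4$ give, in almost every eigenstate,
\begin{align}
\Big|\frac{\langle\phi|b_k(t)b_k^\dag|\phi\rangle}{1+\nu_k}-\Phi_k(t)\Big|&\lesssim\varepsilon,\label{damp}\\
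\Big|\sum_{\phi'\ne\phi}|\langle\phi'|N_k|\phi\rangle|^2e^{i(E_\phi-E_{\phi'})t}-\nu_k(1+\nu_k)\Phi_k(t)^2\Big|&\lesssim(1+\nu_k)^2\varepsilon .\label{off}
\end{align}
Equation (\ref{off}) identifies the coarse-grained ETH envelope of $|\langle\phi'|N_k|\phi\rangle|^2$ with the Fourier transform of $\Phi_k^2$. Its width, of order $k\max(k,T)$, grows with $k$, as was seen numerically in Ref.~\cite{MM}.

Equation (\ref{damp}) answers the finite-temperature question raised there. For $k$ above a sufficiently large power of $\Lambda$, the error vanishes on the whole time scale of the decay. In the classical regime $k\ll T$, the damping function becomes $\pi kTt/\sinh(\pi kTt)$. The decay rate is thus proportional to $kT$, rather than to the value $k^{3/2}T^{1/2}$ given by the self-consistent theory \cite{Andreev}. The function $\Phi_k$ is the known free-fermion one \cite{ISG,ABG}. What is new is that it governs individual eigenstates of $H$, although $V$ is present at full strength.

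Finally, consider a single phonon created in the vacuum. Let $|n\rangle=b_n^\dag|\mathrm{vac}\rangle$ and $G_n(t)=\langle n|e^{-iHt}|n\rangle$.

\medskip\noindent\textbf{Theorem 2.} \emph{For all real $t$,}
\begin{equation}
\Big|G_n(t)-\frac{\sin(n^2t/2)}{n\sin(nt/2)}\Big|\lesssim\sqrt{n|t|}.
\label{zero}
\end{equation}

To prove this, apply the Lemma with $\beta=\infty$, $M=5n$, $k=-n$ and $p=1$. All partitions of $n$ are now regular, so the window introduces no error. Both $H$ and $K$ annihilate the vacuum. Dividing Eq.~(\ref{lemma}) by $\sqrt n$, we get $\|(e^{-iHt}-e^{-iKt})|n\rangle\|\lesssim\sqrt{n|t|}$. By Eq.~(\ref{ferm}), $|n\rangle$ is an equal-weight superposition of $n$ particle-hole states. They are eigenstates of $K$ with energies $n(j-n/2)$, $j=\frac12,\dots,n-\frac12$. Summing their phases gives the ratio of sines found for $K$ by Burin \cite{Burin}, and Eq.~(\ref{zero}) follows.

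Up to logarithms, the bound is effective for all times shorter than the revival time $2\pi/n$ of the integrable model. At fixed $x=n^2t$ it gives
\begin{equation}
\lim_{n\to\infty}G_n(x/n^2)=\frac{\sin(x/2)}{x/2}=\sum_{l\ge0}\xi_l\frac{x^{2l}}{(2l)!},\qquad\xi_l=\frac{(-1)^l}{4^l(2l+1)} .
\end{equation}
The self-consistent series of Ref.~\cite{MM} has the same $\xi_1=-1/12$. Its next coefficients are $\xi_2\approx0.00893$ and $\xi_3\approx-0.00099$, whereas the exact values are $1/80=0.0125$ and $-1/448\approx-0.00223$. The agreement reported there for $n\le30$ is therefore approximate, and it does not become exact as $n\to\infty$.

Our results should be distinguished from the $k^{3/2}$ damping derived and observed for one-dimensional Bose gases in the hydrodynamic regime \cite{ABG,Alilou,Exp}. In the present model the modes that we cover dephase before the collisions caused by $V$ become effective. Our estimates are asymptotic and give no useful bound at $n=30$. They do not exclude exceptional eigenstates, and they say nothing about level statistics. They also leave out the lowest modes, whose number is a power of $\ln n$. For these modes the dephasing time $1/(kT)$ is comparable, up to logarithms, to the time $1/T$ at which the Lemma ceases to be effective. We expect that treating them will require a kinetic equation for the collisions.

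\end{document}
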